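\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\title{An asymptotic P\'osa theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that minimum semidegree $2n/3+o(n)$ forces the square of a Hamilton cycle in a digraph on $n$ vertices. The constant $2/3$ is best possible, so this asymptotically settles the directed form of P\'osa's conjecture, raised by Treglown. The best previous constant was $4/5$. For $k$th powers we obtain the constant $1-1/(k+1+\frac14\ln\frac k2)$, where $1-1/(k+1)$ is expected. The main ingredient is an inequality for red--blue colourings of arcs, which yields connectivity and a fractional tiling at the same time.
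\end{abstract}

\section{Introduction}\label{sec:intro}

How large must the degrees of a graph be before it has to contain a prescribed spanning subgraph? Dirac's theorem answers this for Hamilton cycles, and the Hajnal--Szemer\'edi theorem~\cite{HS} for perfect clique tilings. The P\'osa--Seymour conjecture extends both. It asserts that an $n$-vertex graph of minimum degree at least $kn/(k+1)$ contains the $k$th power of a Hamilton cycle, the case $k=2$ being due to P\'osa. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved it for large $n$.

The first two of these results have directed counterparts. The \emph{minimum semidegree} $\delta^0(G)$ of a digraph $G$ is the smallest of all its indegrees and outdegrees. Ghouila-Houri~\cite{GH} showed that $\delta^0(G)\ge n/2$ forces a Hamilton cycle, and directed Hajnal--Szemer\'edi theorems were proved by Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} and by Treglown~\cite{T15}. We study the counterpart of the third. A digraph contains the \emph{$k$th power of a Hamilton cycle} if it has a cyclic ordering in which each vertex sends an arc to each of the next $k$ vertices. When $k=2$ we speak of the \emph{square}. The following question goes back to Treglown~\cite{T12}; see also~\cite[Question~1.2]{DHLMPT}.

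\begin{question}\label{q:main}
Must an $n$-vertex digraph $G$ with $\delta^0(G)\ge kn/(k+1)$ contain the $k$th power of a Hamilton cycle?
\end{question}

Our main result answers P\'osa's case of this question asymptotically.

\begin{theorem}\label{thm:square}
Let $\alpha>0$ and let $n$ be sufficiently large. Then every $n$-vertex digraph $G$ with $\delta^0(G)\ge(2/3+\alpha)n$ contains the square of a Hamilton cycle.
\end{theorem}

This is the first case of a bound for all powers. Define
\[
q_2:=3\qquad\text{and}\qquad q_{k+1}:=q_k+1+\frac1{4q_k}.
\]
Then $k+1\le q_k\le k+1+\frac14\sum_{j=3}^k\frac1j\le k+1+\frac14\ln\frac k2$.

\begin{theorem}\label{thm:power}
Let $k\ge2$ and $\alpha>0$, and let $n$ be sufficiently large. Then every $n$-vertex digraph $G$ with $\delta^0(G)\ge(1-1/q_k+\alpha)n$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{DHLMPT} reported that they knew of no progress on Question~\ref{q:main}. They considered the total degree instead, conjectured that its threshold is about $2(1-1/(k+3))n$, and proved this asymptotically for $k=2$. Wang, Wei and Yan~\cite{WWY} then found the exact total degree threshold for $k=2$. It implies that $\delta^0(G)\ge4n/5$ forces the square of a Hamilton cycle, which to our knowledge was the best bound before Theorem~\ref{thm:square}. For general $k$, applying~\cite{KSS} to the graph of pairs joined in both directions gives the constant $1-1/(2k+2)$. Zhang, Wang and Yan~\cite{ZWY} treated a different orientation, the reverse square, in which the chords point backwards.

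Much of the difficulty lies in connectivity. In a graph, a power of a walk can circle around one clique for as long as we like, and it can be reversed. A transitive tournament in a digraph allows neither. For the same reason, a tiling with transitive tournaments does not lead to a cover by long powers of paths, so the directed Hajnal--Szemer\'edi theorems do not play their usual role.

The standard example, recalled in Section~\ref{sec:extremal}, shows that the constant in Theorem~\ref{thm:square} cannot be lowered.

\begin{proposition}\label{prop:extremal}
For all $n>k\ge2$, some $n$-vertex digraph $G$ with $\delta^0(G)=\lceil kn/(k+1)\rceil-1$ contains no $k$th power of a Hamilton cycle.
\end{proposition}

We do not remove the error term $\alpha n$, and for $k\ge3$ we do not reach the constant in Question~\ref{q:main}. For cubes, Theorem~\ref{thm:power} gives $37/49\approx0.755$ in place of $3/4$. In general the two constants differ by at most $\ln(k/2)/(4(k+1)^2)$, which is less than $0.007$ for every $k$.

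\subsection{Key ideas and definitions}\label{sec:ideas}

A \emph{$j$-chain} in a digraph is a sequence $v_1\dots v_j$ of vertices in which $v_hv_i$ is an arc whenever $h<i$. A \emph{$k$-walk} is a sequence $v_1\dots v_\ell$, with $\ell\ge k$, in which $v_hv_i$ is an arc whenever $0<i-h\le k$. It goes \emph{from} its first $k$-chain \emph{to} its last $k$-chain, and these are its \emph{ends}. A \emph{$k$-path} is a $k$-walk with no repeated vertex, and its \emph{interior} is the set of its vertices outside the ends.

Our starting point is the work of Bandyopadhyay, Lo and Mycroft~\cite{BLM} on squares of tight Hamilton cycles in $3$-graphs. They colour each edge by its tight component in the hypergraph of tetrahedra. Where two colours meet, certain common neighbourhoods must be empty, and counting then shows that there is only one colour. This proves connectivity below the degree at which connections can be found greedily. We use the same idea to prove the following lemma, for which a greedy argument needs semidegree above $(1-1/(2k))|R|$.

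\begin{lemma}\label{lem:strong}
Let $k\ge2$ and let $R$ be a digraph with $\delta^0(R)>(1-1/q_k)|R|$. Then for any $k$-chains $\bx$ and $\by$ in $R$ there is a $k$-walk from $\bx$ to $\by$.
\end{lemma}

Take $k=2$, and colour an arc red if it can be reached from $\bx$ and blue otherwise. At any vertex, no arc goes from a red inneighbour to a blue outneighbour. So wherever the two colours meet in this order, we obtain two sets with no arcs from one to the other. Lemma~\ref{lem:colour} assigns a cost to such sets and shows that a colouring has minimum cost only if it is monochromatic.

The new feature is that we apply this inequality to all the level sets of a real function on the arcs. By linear programming duality, it then also provides the fractional tiling that we need. To state this, define a \emph{$j$-circulation} to be a probability distribution $\rho$ on the $j$-chains which is positive on every $j$-chain and satisfies
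\begin{equation}\label{eq:balance}
\sum_a\rho(aS)=\sum_b\rho(Sb)\qquad\text{for every $(j-1)$-chain $S$.}
\end{equation}
We write $\rho(S)$ for this common value. All $j$ vertices of a chain drawn from $\rho$ have the same distribution. If it is the uniform distribution, then we call $\rho$ \emph{uniform}.

\begin{lemma}\label{lem:circ}
Let $k\ge2$ and let $R$ be a digraph with $\delta^0(R)>(1-1/q_k)|R|$. Then $R$ has a uniform $(k+1)$-circulation.
\end{lemma}

In Section~\ref{sec:strong} we prove Lemma~\ref{lem:circ} and deduce Lemma~\ref{lem:strong}. The rest of the proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Call an $n$-vertex digraph $G$ \emph{$(k,\alpha)$-dense} if $\delta^0(G)\ge(1-1/q_k+\alpha)n$, where $k\ge2$. The next three lemmas are proved in Sections~\ref{sec:connect}, \ref{sec:absorb} and~\ref{sec:cover}.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
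Let $1/n\ll1/L\ll\alpha,1/k$, and let $\bx,\by$ be disjoint $k$-chains in a $(k,\alpha)$-dense digraph $G$ on $n$ vertices. Then some $k$-path from $\bx$ to $\by$ has at most $L$ vertices.
\end{lemma}

\begin{lemma}[Absorption Lemma]\label{lem:absorb}
Let $1/n\ll\beta\ll\alpha,1/k$. Every $(k,\alpha)$-dense digraph $G$ on $n$ vertices has a $k$-path $P$ with $2k\le|P|\le\sqrt\beta n$ and the following property. Whenever $X\subseteq V(G)\setminus V(P)$ and $|X|\le\beta^2n$, some $k$-path with the same ends as $P$ has vertex set $V(P)\cup X$.
\end{lemma}

\begin{lemma}[Path Cover Lemma]\label{lem:cover}
Let $1/n\ll\gamma\ll\alpha,1/k$, and let $\bx,\by$ be disjoint $k$-chains in a $(k,\alpha)$-dense digraph $G$ on $n$ vertices. Then some $k$-path from $\bx$ to $\by$ has at least $(1-\gamma)n$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:square} and~\ref{thm:power}]
Since $q_2=3$, it is enough to prove Theorem~\ref{thm:power}. Let $1/n\ll\beta\ll\alpha,1/k$. Take $P$ from Lemma~\ref{lem:absorb}, and say that it goes from $\bx$ to $\by$. Deleting the interior of $P$ leaves a $(k,\alpha/2)$-dense digraph. By Lemma~\ref{lem:cover}, this digraph has a $k$-path $Q$ from $\by$ to $\bx$ which misses a set $X$ of at most $\beta^2n$ of its vertices. Let $P'$ be a $k$-path from $\bx$ to $\by$ with vertex set $V(P)\cup X$. Together, $P'$ and $Q$ form the $k$th power of a Hamilton cycle.
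\end{proof}

\section{Preliminary results and notation}\label{sec:prelim}

We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$, and we choose the constants in a hierarchy from right to left. Rounding is ignored where it has no effect.

Digraphs have no loops, and have at most one arc in each direction between two vertices. We write $|G|$ for the number of vertices of $G$. A \emph{non-arc} is an ordered pair $ab$ which is not an arc; this includes the pairs with $a=b$. For a chain $S$, we write $N^-(S)$ and $N^+(S)$ for the sets of common inneighbours and common outneighbours of its vertices. There is a single $0$-chain, for which both sets are the whole vertex set. If $S$ is a chain, then $aSb$ is a chain exactly when $ab$ is an arc from $N^-(S)$ to $N^+(S)$. For a function $\mu$ on vertices, we put $\mu(X):=\sum_{v\in X}\mu(v)$.

The \emph{blow-up} $H(M)$ of a digraph $H$ has a class of $M$ vertices for each vertex of $H$, and all arcs from one class to another whenever $H$ has the corresponding arc. An \emph{$H$-tiling} is a family of vertex-disjoint copies of $H$. We often use the fact that deleting at most $\alpha n/2$ vertices from a $(k,\alpha)$-dense digraph on $n$ vertices leaves a $(k,\alpha/2)$-dense digraph.

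\subsection{Extremal construction}\label{sec:extremal}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
Start from the complete digraph and delete all arcs inside a set $I$ of $\lfloor n/(k+1)\rfloor+1$ vertices. The minimum semidegree is $n-|I|=\lceil kn/(k+1)\rceil-1$. In the $k$th power of a Hamilton cycle, any $k+1$ consecutive vertices would include at most one vertex of $I$. This is impossible, as $|I|>n/(k+1)$.
\end{proof}

\subsection{Linear programming tools}

We need the bipartite case of Gale's supply--demand theorem, and Stiemke's form of Farkas' lemma.

\begin{theorem}[Gale~\cite{Gale}]\label{thm:gale}
Let $\mu$ and $\nu$ be non-negative functions on finite sets $A_0$ and $B_0$, each with sum $s$, and let $c\colon A_0\times B_0\to[0,\infty)$. Suppose that
\begin{equation}\label{eq:gale}
\sum_{a\in A,\,b\in B}c(a,b)\ge\mu(A)+\nu(B)-s
\end{equation}
for all non-empty $A\subseteq A_0$ and $B\subseteq B_0$. Then some matrix $z$ with $0\le z\le c$ has row sums $\mu$ and column sums $\nu$.
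\end{theorem}

If $\mu$ and $\nu$ are positive and~\eqref{eq:gale} is always strict, then we may take $z$ to be positive wherever $c$ is. Indeed, for small $\eps>0$ the hypothesis survives when we subtract $\eps c$ from $c$, and the row and column sums of $\eps c$ from $\mu$ and $\nu$. We then add $\eps c$ to the resulting matrix.

\begin{theorem}[Stiemke~\cite{Stiemke}]\label{thm:stiemke}
Let $M$ be a real matrix. Suppose that every row vector $y$ with $yM\ge0$ satisfies $yM=0$. Then $Mz=0$ has a solution with all entries positive.
\end{theorem}

\subsection{Probabilistic tools and blow-ups}

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $X$ be a sum of at most $s$ independent random variables with values in $[0,r]$, and let $u>0$. Then each of the events $X\ge\mathbb EX+u$ and $X\le\mathbb EX-u$ has probability at most $\exp(-2u^2/(r^2s))$.
\end{lemma}

In place of the regularity lemma we use blow-ups of small random subdigraphs, following Lang~\cite{Lang} and Lang and Sanhueza-Matamala~\cite{LS}. These come from the next two results. The first is the partite form of a theorem of Erd\H{o}s; unequal sizes are handled by passing to random subsets of equal size.

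\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
Let $1/n_0\ll c,1/s,1/M$, and let $U_1,\dots,U_s$ be finite sets of size at least $n_0$. Then every subset of $U_1\times\dots\times U_s$ of density at least $c$ contains a product $W_1\times\dots\times W_s$ with $|W_i|=M$ for each $i$.
\end{theorem}

If every tuple in the given subset has distinct entries, then the sets $W_i$ are necessarily disjoint.

\begin{lemma}\label{lem:sample}
Let $1/n\ll1/s\ll\alpha,1/k,1/r$, and let $G$ be a $(k,\alpha)$-dense digraph on $n$ vertices. Let $\mathcal C$ be a family of disjoint $r$-sets which covers all but at most $\alpha n/2$ vertices, and let $Z$ be a set of at most $2kr$ vertices. Choose $C_1,\dots,C_s\in\mathcal C$ uniformly and independently, and let $U$ be their union. Then, with probability at least $1/2$, the sets $Z,C_1,\dots,C_s$ are pairwise disjoint and each vertex of $Z\cup U$ has at least $(1-1/q_k+\alpha/4)rs$ outneighbours and at least as many inneighbours in $U$.
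\end{lemma}

\begin{proof}
Disjointness fails with probability $O(1/n)$. Any vertex has on average at least $(1-1/q_k+\alpha/2)r$ outneighbours in a member of $\mathcal C$, and likewise for inneighbours. For a vertex of $C_i$, condition on $C_i$ and apply Lemma~\ref{lem:hoeffding} to the other $s-1$ sets with $u=\alpha rs/8$. For a vertex of $Z$, use all $s$ sets. The probability that some degree condition fails is at most $2r(s+2k)e^{-\alpha^2s/32}\le1/4$.
\end{proof}

\section{Strong Connectivity}\label{sec:strong}

Here we prove Lemmas~\ref{lem:strong} and~\ref{lem:circ}. Throughout the section, $R$ is a digraph satisfying their hypothesis, and
\[
\Delta:=|R|-\delta^0(R),\qquad m(X):=|X|/\Delta\quad\text{for }X\subseteq V(R).
\]
Thus each vertex starts at most $\Delta$ non-arcs and ends at most $\Delta$ non-arcs, and $|R|>q_k\Delta\ge(k+1)\Delta$. In particular,
\begin{equation}\label{eq:lists}
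|N^-(S)|,\ |N^+(S)|>2\Delta\qquad\text{for every chain $S$ with at most $k-1$ vertices.}
\end{equation}

In Section~\ref{sec:spread} we build a well-spread $(k-1)$-circulation, a step which is trivial when $k=2$. We prove the colouring inequality in Section~\ref{sec:colour}, and use it in Section~\ref{sec:circ} to add two more vertices to the chains. Connectivity follows in Section~\ref{sec:one}.

\subsection{Spread circulations can be extended}\label{sec:spread}

Call a $j$-circulation $\rho$ \emph{$r$-spread} if $\rho(aS)$ and $\rho(Sb)$ are less than $\rho(S)/(r\Delta)$ for every $(j-1)$-chain $S$ and all $a\in N^-(S)$ and $b\in N^+(S)$.

We lengthen the chains by coupling the vertex before $S$ with the vertex after $S$. Such level-by-level constructions appear in the theory of vines~\cite{BC} and in Jackson's universal cycles~\cite{Jackson}; see also~\cite{CC} for a related result on fractional colourings. The numerical relation below is the one in Csaba's theorem on regular spanning subgraphs of bipartite graphs~\cite{Csaba}.

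\begin{lemma}\label{lem:extend}
Let $1\le j\le k$, let $r\ge1$ and put $s:=r+1+1/(4r)$. If $R$ has a uniform $s$-spread $j$-circulation $\rho$, then it has a uniform $r$-spread $(j+1)$-circulation.
\end{lemma}

\begin{proof}
Fix a $(j-1)$-chain $S$. Put $\mu(a):=s\rho(aS)/\rho(S)$ for $a\in N^-(S)$ and $\nu(b):=s\rho(Sb)/\rho(S)$ for $b\in N^+(S)$. Both functions have sum $s$ and take values in $(0,1/\Delta)$. Let $c(a,b):=\mu(a)\nu(b)/r$ if $ab$ is an arc, and $c(a,b):=0$ otherwise.

We check that~\eqref{eq:gale} holds strictly. Let $x:=\mu(A)$ and $y:=\nu(B)$, where by symmetry $0<x\le y\le s$. The non-outneighbours of any vertex have $\nu$-weight less than $1$, so the left side of~\eqref{eq:gale} exceeds $x(y-1)/r$. It is therefore enough to show that
\[
x(y-1)-r(x+y-s)\ge0.
\]
This expression is linear in $x$. It equals $r(s-y)$ at $x=0$, and $(y-r-\frac12)^2$ at $x=y$, so it is non-negative.

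By Theorem~\ref{thm:gale} and the remark after it, some matrix $0\le z_S\le c$ has row sums $\mu$ and column sums $\nu$, and is positive on all arcs from $N^-(S)$ to $N^+(S)$. Define $\rho'(aSb):=\rho(S)z_S(a,b)/s$. Then $\sum_b\rho'(aSb)=\rho(aS)$ and $\sum_a\rho'(aSb)=\rho(Sb)$, so $\rho'$ is a uniform $(j+1)$-circulation. Finally, $\rho'(aSb)/\rho(aS)\le\nu(b)/r$ and $\rho'(aSb)/\rho(Sb)\le\mu(a)/r$, and both bounds are less than $1/(r\Delta)$.
\end{proof}

\subsection{Two colours cost more than one}\label{sec:colour}

A \emph{void} is a pair $(P,Q)$ of non-empty vertex sets, not necessarily disjoint, with no arc from $P$ to $Q$. Every void satisfies $m(P),m(Q)\le1$. Let $Z^-(Q)$ be the set of vertices which send no arc to $Q$, and let $Z^+(P)$ be the set of vertices which receive no arc from $P$. Define
\[
f(Q):=\begin{cases}
0&\text{if }Q=\emptyset,\\
2&\text{if }Z^-(Q)=\emptyset,\\
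1+\frac12\big(m(Q)-m(Z^-(Q))\big)&\text{otherwise,}
\end{cases}
\]
and define $g(P)$ in the same way using $Z^+(P)$. In the third case the value lies in $[1/2,3/2]$.

\begin{fact}\label{fact:void}
If there is no arc from $P$ to $Q$, then $g(P)+f(Q)\le2$.
\end{fact}

Indeed, this is clear if either set is empty, and otherwise it follows from $P\subseteq Z^-(Q)$ and $Q\subseteq Z^+(P)$. The next lemma gives the opposite inequality on average.

\begin{lemma}\label{lem:colour}
Let $\mu,\nu\colon V(R)\to[0,1/\Delta)$ each have sum $3$, and let their supports be $A_0$ and $B_0$. Colour each arc from $A_0$ to $B_0$ red or blue. Let $Q_a$ be the set of blue outneighbours of $a\in A_0$, and let $P_b$ be the set of red inneighbours of $b\in B_0$. Then
\[
\Sigma:=\sum_{a\in A_0}\mu(a)f(Q_a)+\sum_{b\in B_0}\nu(b)g(P_b)\ge6,
\]
and the inequality is strict if both colours occur.
\end{lemma}

Counting arcs will prove this up to an error $\ell$, with a gain from each void whose sides have fewer than $\Delta$ vertices. We then show that the voids giving little gain all lie close to a single void, and that they cannot account for enough of the arcs.

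\begin{proof}
If every arc is red, then $m(P_b)\ge\mu(P_b)>2$ for all $b\in B_0$. So $g(P_b)=2$ and $\Sigma=6$. The same holds if every arc is blue. Assume now that both colours occur and, for a contradiction, that $\Sigma\le6$.

Let $A:=\{a\in A_0:f(Q_a)<2\}$ and $B:=\{b\in B_0:g(P_b)<2\}$. If one of these sets were empty, then one sum in $\Sigma$ would equal $6$ and the other would be positive. So both are non-empty. Write
\[
\mu(A)=2+\xi\qquad\text{and}\qquad\nu(B)=2+\eta.
\]
By reversing all arcs and exchanging the colours if necessary, we may assume that $\xi\le\eta\le1$. The vertices outside $A$ and $B$ contribute $2(2-\xi-\eta)$ to $\Sigma$. From now on we set $\mu=0$ outside $A$ and $\nu=0$ outside $B$. We call the elements of $A$ \emph{rows} and those of $B$ \emph{columns}, with weights $\mu$ and $\nu$ respectively. A vertex of $A\cap B$ counts separately as a row and as a column. The weight of a pair $ab$ is $\mu(a)\nu(b)$.

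Let $e$ be the total weight of the non-arcs, and put $\ell:=e-2-\xi\eta$. Since $e<\mu(A)$, we have
\begin{equation}\label{eq:loss}
\ell<\xi(1-\eta).
\end{equation}
The arcs have total weight $(2+\xi)(2+\eta)-e$, and each is red or blue. Hence
\begin{equation}\label{eq:area}
\sum_{a\in A}\mu(a)\nu(Q_a)+\sum_{b\in B}\nu(b)\mu(P_b)=2+2\xi+2\eta-\ell.
\end{equation}

By a \emph{defect pair} of a void $(P,Q)$ we mean either of the pairs
\[
\big(1-m(P),\,1-\nu(Q)\big)\qquad\text{and}\qquad\big(1-\mu(P),\,1-m(Q)\big).
\]
A defect pair $(x,y)$ satisfies $x\ge1-m(P)\ge0$ and $y\ge1-m(Q)\ge0$, and also $x+y>0$. Call a row $a$ \emph{active} if $Q_a\ne\emptyset$, and assign to it the void $(Z^-(Q_a),Q_a)$ with its first defect pair. Call a column $b$ \emph{active} if $P_b\ne\emptyset$, and assign to it the void $(P_b,Z^+(P_b))$ with its second defect pair. For an active row or column $v$, let $\theta_v$ be the sum of the two entries of its defect pair. The definitions give
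\[
f(Q_a)\ge\nu(Q_a)+\theta_a/2\qquad\text{and}\qquad g(P_b)\ge\mu(P_b)+\theta_b/2
\]
for active $a$ and $b$. Let $W$ be the total weight of the active rows and columns, and let $\Theta$ be the weighted sum of their values $\theta_v$. By~\eqref{eq:area},
\[
6\ge\Sigma\ge2(2-\xi-\eta)+(2+2\xi+2\eta-\ell)+\Theta/2=6-\ell+\Theta/2.
\]
Therefore
\begin{equation}\label{eq:contra}
\Theta\le2\ell.
\end{equation}

In particular $\ell\ge0$, so~\eqref{eq:loss} gives $0<\xi\le\eta<1$. Since $\nu(Q_a),\mu(P_b)\le1$ for all rows and columns, \eqref{eq:area} also gives
\begin{equation}\label{eq:W}
W\ge2+2\xi+2\eta-\ell>2+2\eta.
\end{equation}
Define $t\ge0$ by $t(2\eta+t)=\ell$, and put $h:=2\eta+t$. By~\eqref{eq:loss} we have $(t+\eta)^2=\eta^2+\ell<\eta$, so
\begin{equation}\label{eq:t}
t<\sqrt\eta-\eta\le\min\Big\{\frac14,\frac{1-\eta}2\Big\},\qquad\text{and hence}\qquad W>2h+2t.
\end{equation}
Choose an active $v$ for which $\theta_v$ is least. Call this value $\theta$, and let $(P,Q)$ and $(x_0,y_0)$ be the void and defect pair of $v$. We have $0<\theta W\le\Theta\le2\ell=2th$, and so
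\begin{equation}\label{eq:theta}
0<\theta<t\qquad\text{and}\qquad\theta<\ell<\xi.
\end{equation}

\begin{claim}\label{clm:two}
Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be voids with defect pairs $(x_1,y_1)$ and $(x_2,y_2)$. If $P_1\cap P_2=Q_1\cap Q_2=\emptyset$, then $x_1+y_1+x_2+y_2\ge2t$.
\end{claim}

\begin{proofclaim}
Put $u_i:=1-x_i-\mu(P_i)$ and $w_i:=1-y_i-\nu(Q_i)$. These are non-negative, and for each $i$ one of them is zero. We first show that the non-arcs which start in $P_i$ or end in $Q_i$ have weight at most $1-u_i-w_i$. By symmetry suppose that $(x_i,y_i)$ is the first defect pair, so that $w_i=0$. The non-inneighbours of a vertex of $Q_i$ have $\mu$-weight at most $\mu(P_i)+1-m(P_i)=1-u_i$. The non-outneighbours outside $Q_i$ of a vertex of $P_i$ have $\nu$-weight at most $1-m(Q_i)\le y_i$. So the weight in question is at most $(1-y_i)(1-u_i)+\mu(P_i)y_i\le1-u_i$.

Write $x:=x_1+x_2$, and define $y,u,w$ similarly. The rows outside $P_1\cup P_2$ have weight $\xi+x+u$, and the columns outside $Q_1\cup Q_2$ have weight $\eta+y+w$. Scale these weights down to totals $\xi+x$ and $\eta+y$. Every non-neighbourhood has weight at most $1$, so this lowers the weight of the non-arcs between these rows and columns by at most $u+w$. Their original weight was thus at most $(\xi+x)(\eta+y)+u+w$. Altogether $e\le2+(\xi+x)(\eta+y)$, whence
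\[
2\eta t+t^2=\ell\le\eta x+\xi y+xy\le\eta(x+y)+(x+y)^2/4.
\]
It follows that $x+y\ge2t$.
\end{proofclaim}

Let $P^*\supseteq P$ be the set of vertices with non-arcs to more than half of $Q$, and let $Q^*\supseteq Q$ be the set of vertices with non-arcs from more than half of $P$. Counting the non-arcs from $P^*\setminus P$ to $Q$ gives $m(P^*\setminus P)\le2(1-m(P))$, and similarly for $Q^*$. Thus
\begin{equation}\label{eq:star}
m(P^*\setminus P)+m(Q^*\setminus Q)\le2x_0+2y_0=2\theta\qquad\text{and}\qquad m(P^*),\,m(Q^*)\le1+\theta.
\end{equation}
Call an active row or column $v$ \emph{close} if $\theta_v+\theta<2t$, and \emph{far} otherwise.

\begin{claim}\label{clm:close}
If $v$ is close and has void $(P',Q')$, then $P'$ meets $P$ and $Q'$ meets $Q$. Moreover, $P'\subseteq P^*$ and $Q'\subseteq Q^*$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{clm:two}, at least one of the two intersections is non-empty, say $P\cap P'$. Then $m(Q\cup Q')\le1$. Since $m(Q)+m(Q')\ge2-\theta-\theta_v>1$, the set $Q\cap Q'$ is also non-empty, and so $m(P\cup P')\le1$. Using~\eqref{eq:t}, we obtain
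\[
m(P\setminus P')\le1-m(P')\le\theta_v<\tfrac12-\theta\le m(P)/2.
\]
So $P'$ contains more than half of $P$, which gives $Q'\subseteq Q^*$. In the same way $P'\subseteq P^*$.
\end{proofclaim}

\begin{claim}\label{clm:far}
The total weight $F$ of the far rows and columns is at least $h-\theta$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{clm:close}, a close row sends an arc to $Q$, so it lies outside $P$. Likewise, a close column lies outside $Q$. Let $A'$ be the set of close rows outside $P^*$, let $B'$ be the set of close columns outside $Q^*$, and put $\sigma:=\mu(A')+\nu(B')$. By~\eqref{eq:W} and~\eqref{eq:star},
\begin{equation}\label{eq:F}
F\ge2+2\xi+2\eta-\ell-\sigma-2\theta.
\end{equation}

\medskip\noindent\textbf{Case 1:} $\sigma\le2-2t+\theta$. Then~\eqref{eq:F} and~\eqref{eq:theta} give
\[
F\ge(h-\theta)+(\xi-\ell)+(\xi-\theta)+(t-\theta)\ge h-\theta.
\]

\noindent\textbf{Case 2:} $\sigma>2-2t+\theta$. There is no arc from $A'$ to $B'$, since by Claim~\ref{clm:close} a blue one would end in $Q^*$ and a red one would start in $P^*$. If both sets were non-empty, then Claim~\ref{clm:two}, applied to $(P,Q)$ and $(A',B')$, would put us in Case~1. So one of them is empty. We assume that $A'=\emptyset$; the other case is the same, as $\eta\ge\xi$. Then $\nu(B')=\sigma>1$.

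The rows outside $P^*$ have weight at least $1+\xi-\theta>1$. Let $a$ be one of them. All arcs from $a$ to $B'$ are blue by Claim~\ref{clm:close}, and there is at least one since $\nu(B')>1$. So $a$ is active, and it is far because $A'=\emptyset$. Hence $F>1$, and we are done unless $h>1$. The same row $a$ also shows that $\sigma\le\nu(Q_a)+1\le2$.

If $h>1$, then $t=\ell/h<\ell$, and $\eta>3/8$ because $t<1/4$. By~\eqref{eq:theta} and~\eqref{eq:loss} it follows that $t+\ell+\theta<3\ell<2\xi$. Now~\eqref{eq:F} gives $F\ge2\xi+2\eta-\ell-2\theta\ge h-\theta$.
\end{proofclaim}

Every active $v$ has $\theta_v\ge\theta$, and every far $v$ has $\theta_v\ge\theta+2(t-\theta)$. By Claim~\ref{clm:far}, \eqref{eq:t} and~\eqref{eq:theta},
\[
\Theta\ge\theta W+2(t-\theta)(h-\theta)=2\ell+\theta(W-2h-2t)+2\theta^2>2\ell.
\]
This contradicts~\eqref{eq:contra}.
\end{proof}

\subsection{There is a uniform circulation}\label{sec:circ}

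\begin{proof}[Proof of Lemma~\ref{lem:circ}]
The uniform distribution on $V(R)$ is a $q_k$-spread $1$-circulation. Applying Lemma~\ref{lem:extend} a total of $k-2$ times gives a uniform $3$-spread $(k-1)$-circulation $\rho$.

Consider the following equations, whose unknowns are a number $\tau$ and the values of a function $\pi$ on the $(k+1)$-chains:
\begin{align*}
\sum_b\pi(Tb)-\sum_a\pi(aT)&=0&&\text{for every $k$-chain $T$,}\\
\sum_{a,b}\pi(aUb)-\tau\rho(U)&=0&&\text{for every $(k-1)$-chain $U$.}
\end{align*}
A positive solution, scaled so that $\tau=1$, is a uniform $(k+1)$-circulation. To apply Theorem~\ref{thm:stiemke}, take real multipliers $\phi(T)$ and $w(U)$ for these equations such that
\begin{equation}\label{eq:dual}
\phi(aU)+w(U)-\phi(Ub)\ge0\ \text{ for every $(k+1)$-chain $aUb$,}\qquad\text{and}\qquad\sum_U\rho(U)w(U)\le0.
\end{equation}
We must show that equality holds throughout~\eqref{eq:dual}.

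For $x\in\mathbb R$, colour a $k$-chain $T$ red if $\phi(T)\le x$, and blue otherwise. For a $(k-1)$-chain $U$, let
\[
P_x(U):=\{a\in N^-(U):\phi(aU)\le x\}\qquad\text{and}\qquad Q_x(U):=\{b\in N^+(U):\phi(Ub)>x\},
\]
and put $I_U(x):=g(P_x(U))+f(Q_x(U))-2$. By~\eqref{eq:lists}, the pair $(g(P_x(U)),f(Q_x(U)))$ equals $(0,2)$ for all sufficiently negative $x$, and $(2,0)$ for all sufficiently large $x$. So $I_U$ is a step function with bounded support. By~\eqref{eq:dual} there is no arc from $P_x(U)$ to $Q_{x+w(U)}(U)$. Fact~\ref{fact:void} therefore gives
\[
\int_{\mathbb R}I_U(x)\,dx\le\int_{\mathbb R}\Big(f(Q_x(U))-f(Q_{x+w(U)}(U))\Big)\,dx=2w(U),
\]
and hence
\begin{equation}\label{eq:integral}
\int_{\mathbb R}\sum_U\rho(U)I_U(x)\,dx\le2\sum_U\rho(U)w(U)\le0.
\end{equation}

Now fix $x$ and a $(k-2)$-chain $S$. Give each arc $ab$ from $N^-(S)$ to $N^+(S)$ the colour of the $k$-chain $aSb$. Since $\rho$ is $3$-spread, Lemma~\ref{lem:colour} applies with $\mu(a)=3\rho(aS)/\rho(S)$ and $\nu(b)=3\rho(Sb)/\rho(S)$. The sets in that lemma are $Q_a=Q_x(aS)$ and $P_b=P_x(Sb)$. Write $\Sigma_S(x)$ for the resulting value of $\Sigma$. Then
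\[
\sum_U\rho(U)I_U(x)=\frac13\sum_S\rho(S)\big(\Sigma_S(x)-6\big),
\]
and every term on the right is non-negative. So~\eqref{eq:integral} forces $\sum_U\rho(U)w(U)=0$, and $\Sigma_S(x)=6$ for every $S$ and almost every $x$.

If $\phi(aSb)$ took two values for some fixed $S$, then both colours would occur for every $x$ between them, and Lemma~\ref{lem:colour} would give $\Sigma_S(x)>6$. So $\phi(aSb)=\psi(S)$ for some function $\psi$. Let $U'$ and $U''$ be obtained from $U$ by deleting its last and its first vertex, respectively. The first expression in~\eqref{eq:dual} then equals $\psi(U')+w(U)-\psi(U'')$, which depends only on $U$. It is non-negative, and its mean under $\rho$ is zero by~\eqref{eq:balance}. Since $\rho$ is positive, it vanishes for every $U$.
\end{proof}

\subsection{There is only one component}\label{sec:one}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
Call a colouring of the $j$-chains \emph{invariant} if, in every $(j+1)$-chain, the first $j$ vertices and the last $j$ vertices form chains of the same colour. Colour a $k$-chain red if some $k$-walk goes from $\bx$ to it, and blue otherwise. No $(k+1)$-chain starts with a red $k$-chain and ends with a blue one. Under the circulation from Lemma~\ref{lem:circ}, the first and last $k$-chains have the same distribution and every $(k+1)$-chain has positive probability. So none starts blue and ends red either, and the colouring is invariant.

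It remains to show that every invariant colouring of the $j$-chains is constant, for $0\le j\le k$. We use induction, the case $j=0$ being trivial. Let $S$ be a $(j-1)$-chain. By~\eqref{eq:lists}, any two vertices of $N^-(S)$ have a common outneighbour in $N^+(S)$, and each vertex of $N^+(S)$ has an inneighbour in $N^-(S)$. Hence all $j$-chains of the form $aS$ or $Sb$ have the same colour. Give this colour to $S$. The resulting colouring of the $(j-1)$-chains is invariant, so it is constant. The colouring of the $j$-chains is then constant too.
\end{proof}

\section{Connecting Lemma}\label{sec:connect}

We find a walk in a random subdigraph of bounded order, and use a blow-up to make its vertices distinct.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Choose $s$ with $1/L\ll1/s\ll\alpha,1/k$, and let $Z$ be the set of vertices in $\bx$ and $\by$. Apply Lemma~\ref{lem:sample} with $r=1$. At least half of the tuples in $V(G)^s$ satisfy its conclusion. Each such tuple induces, together with $Z$, a labelled digraph on $\{1,\dots,s\}\cup Z$, and there are at most $2^{(s+2k)^2}$ possibilities. Let $R^+$ be the most frequent one, and put $R:=R^+-Z$. By Theorem~\ref{thm:erdos}, there are disjoint sets $W_1,\dots,W_s\subseteq V(G)\setminus Z$ of size $L$ such that every tuple in $W_1\times\dots\times W_s$ induces $R^+$.

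Each vertex of $R^+$ has fewer than $s/q_k\le s/(k+1)$ non-outneighbours in $R$, and likewise for non-inneighbours. Choosing one vertex at a time, we find $k$-chains $\bx'$ and $\by'$ in $R$ such that $\bx\bx'$ and $\by'\by$ are $k$-walks in $R^+$. By Lemma~\ref{lem:strong}, there is a $k$-walk $Q$ in $R$ from $\bx'$ to $\by'$. A shortest one repeats no $k$-chain of consecutive vertices, so it has at most $s^k+k$ vertices. Now $\bx Q\by$ is a $k$-walk in $R^+$ with at most $s^k+3k\le L$ vertices. Replacing the occurrences of each $i\in V(R)$ by distinct vertices of $W_i$ gives the required $k$-path in $G$.
\end{proof}

\section{Absorption}\label{sec:absorb}

An \emph{absorber} for a vertex $v$ is a $k$-path $x_1\dots x_{2k}$ such that $x_1\dots x_k\,v\,x_{k+1}\dots x_{2k}$ is also a $k$-path.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Given $v$, build an absorber by choosing $x_k,x_{k-1},\dots,x_1$ and then $x_{k+1},\dots,x_{2k}$. Each new vertex must be unused and must lie in at most $k+1$ prescribed in- or outneighbourhoods. Since $q_k\ge k+1$, there are at least $(k+1)\alpha n-2k\ge\alpha n$ choices. So $v$ has at least $(\alpha n)^{2k}$ absorbers.

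Choose $\beta n$ tuples from $V(G)^{2k}$ uniformly and independently. By Lemma~\ref{lem:hoeffding}, with probability $1-o(1)$ every vertex has at least $\alpha^{2k}\beta n/2$ absorbers among them. The expected number of pairs of tuples with a common vertex is at most $2k^2\beta^2n$, so with probability at least $1/2$ there are at most $4k^2\beta^2n$ such pairs. Fix an outcome with both properties. Discard the tuples in these pairs, and all tuples which are not absorbers. What remains is a family of at most $\beta n$ disjoint $k$-paths which includes, for each vertex, at least $\alpha^{2k}\beta n/2-8k^2\beta^2n\ge\beta^2n$ absorbers.

Let $L$ be given by Lemma~\ref{lem:connect} for $\alpha/2$; we may assume that $\beta\ll1/L$. List the members of the family, and join each one to the next by applying Lemma~\ref{lem:connect}. Before each application, delete all vertices of the family and of earlier connections, apart from the two ends being joined. At most $(2k+L)\beta n\le\sqrt\beta n\le\alpha n/2$ vertices are ever used, so this is possible. We obtain a $k$-path $P$ with $2k\le|P|\le\sqrt\beta n$.

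Given $X$ as in the statement, greedily assign to each $v\in X$ its own absorber from the family, and insert $v$ in the middle of it. The $k$ vertices on either side of $v$ belong to that absorber, and the insertions bring no two vertices of $P$ closer together. The result is therefore a $k$-path on $V(P)\cup X$ with the same ends as $P$.
\end{proof}

\section{Path Cover Lemma}\label{sec:cover}

We first use Lemma~\ref{lem:circ} to cover almost all vertices by $k$-paths of any fixed order. The tiling is enlarged in stages through blow-ups of decreasing size, an idea due to Koml\'os~\cite{Komlos}.

\begin{lemma}[Path Tiling Lemma]\label{lem:tiling}
Let $r\ge2k$ and $1/n\ll\eps,\alpha,1/r$. In every $(k,\alpha)$-dense digraph $G$ on $n$ vertices, all but at most $\eps n$ vertices can be covered by disjoint $k$-paths with $r$ vertices each.
\end{lemma}

\begin{proof}
Let $H$ be the digraph on $\{1,\dots,r\}$ whose arcs are the pairs $ij$ with $0<j-i\le k$. Choose $s$ with $1/n\ll1/s\ll\alpha,1/r$, and put $\beta:=\min\{\alpha,\eps\}/4$ and $\zeta:=\beta/(2s+2)$. Let $\mathcal R$ be the finite set of labelled digraphs $R$ on $r(s+1)$ vertices with $\delta^0(R)>(1-1/q_k)|R|$.

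\begin{claim}\label{clm:perfect}
There is a positive integer $K$ such that, for all $R\in\mathcal R$ and $M\ge1$, the digraph $R(KM)$ has an $H(M)$-tiling covering all its vertices.
\end{claim}

\begin{proofclaim}
Let $R\in\mathcal R$, and take $\pi$ from Lemma~\ref{lem:circ}. Start with a $(k+1)$-chain drawn from $\pi$. Whenever the last $k$ vertices form the chain $T$, append a vertex $b$ with probability $\pi(Tb)/\pi(T)$. By~\eqref{eq:balance}, any $k+1$ consecutive vertices have distribution $\pi$. We thus obtain a distribution on $r$-vertex $k$-walks in which every term is uniform on $V(R)$. Such distributions form a rational polytope, so one of them is rational. Clearing denominators gives a multiset of $r$-vertex $k$-walks in which all vertices of $R$ occur the same number $K$ of times. By taking a common multiple, we may use the same $K$ for all $R\in\mathcal R$. Assign to each occurrence of a vertex its own set of $M$ vertices in the corresponding class of $R(KM)$. Each walk then becomes a copy of $H(M)$.
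\end{proofclaim}

\begin{claim}\label{clm:grow}
Let $M\ge1$ and $M':=\lceil1/\zeta\rceil M$, and suppose that $n$ is also large in terms of $M$. If an $H(M')$-tiling covers $u\le(1-\eps)n$ vertices of $G$, then some $H(M)$-tiling covers at least $u+\zeta n$ vertices.
\end{claim}

\begin{proofclaim}
Split each copy of $H(M')$ into $M'$ disjoint $r$-tuples, each with one vertex from every class. Split the uncovered vertices arbitrarily into $r$-tuples, leaving fewer than $r$ over. Call all these tuples \emph{cells}, and call those of the second kind \emph{spare}. We build new tiles from whole cells.

Suppose that the cells used so far contain at most $\beta n$ vertices. Choose a random unused spare cell $C_0$ and random unused cells $C_1,\dots,C_s$, all uniformly and independently. By Lemma~\ref{lem:sample} with $Z=C_0$, with probability at least $1/2$ these cells are distinct and induce a member of $\mathcal R$. Let $R$ be the most likely member. Linearly many spare cells are unused, so we may apply Theorem~\ref{thm:erdos} to the tuples of cells which induce $R$. This gives a copy of $R(KM)$ made of $(s+1)KM$ unused cells, at least $KM$ of them spare. Tile it by Claim~\ref{clm:perfect}, and mark these cells as used.

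Repeat this until more than $\beta n$ vertices have been used. At least $\beta n/(s+1)=2\zeta n$ of them were uncovered originally. In each original copy of $H(M')$, the unused cells can be grouped into copies of $H(M)$ with fewer than $M$ cells left over. This loses at most $nM/M'\le\zeta n$ vertices in total, so the net gain is at least $\zeta n$.
\end{proofclaim}

Let $J:=\lceil1/\zeta\rceil$. Start from the empty $H(J^J)$-tiling, and apply Claim~\ref{clm:grow} with $M=J^{J-1},J^{J-2},\dots,1$ for as long as at most $(1-\eps)n$ vertices are covered. Since $J\zeta\ge1$, at some stage we have an $H(M)$-tiling covering more than $(1-\eps)n$ vertices. Split each of its tiles into $M$ copies of $H$.
\end{proof}

It remains to join these paths through a small random set chosen in advance.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $L$ be given by Lemma~\ref{lem:connect} for $\alpha/2$, and choose $r$ with $1/n\ll1/r\ll\gamma,1/L$. Let $Z$ be the set of vertices in $\bx$ and $\by$. For each ordered pair of disjoint $k$-chains, repeated use of Lemma~\ref{lem:connect} gives $\alpha n/(4L)$ $k$-paths from the first to the second, each with at most $L$ vertices, whose interiors are pairwise disjoint and avoid $Z$.

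Form a set $W$ by including each vertex outside $Z$ independently with probability $\gamma/4$. There are at most $n^{2k}$ pairs of chains. By Lemma~\ref{lem:hoeffding} and a union bound, we may fix $W$ so that $|W|\le\gamma n/2$ and, for every pair, at least
\[
(\gamma/4)^L\frac{\alpha n}{8L}>L\Big(\frac nr+1\Big)
\]
of its paths have their interiors in $W$.

The digraph $G-(W\cup Z)$ is $(k,\alpha/2)$-dense. By Lemma~\ref{lem:tiling}, all but at most $\gamma n/2$ of its vertices are covered by disjoint $k$-paths $P_1,\dots,P_p$ with $r$ vertices each, where $p\le n/r$. Join $\bx,P_1,\dots,P_p,\by$ in this order, using $k$-paths with pairwise disjoint interiors in $W$. The connections use at most $L(n/r+1)$ vertices of $W$ in total, so a suitable path is available at every step. The resulting $k$-path goes from $\bx$ to $\by$ and misses at most $\gamma n/2+|W|\le\gamma n$ vertices.
\end{proof}

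\begin{thebibliography}{99}

\bibitem{BLM} D. Bandyopadhyay, A. Lo and R. Mycroft, Towards P\'osa's conjecture for $3$-graphs, arXiv:2603.28202.

\bibitem{BC} T. Bedford and R. M. Cooke, Vines -- a new graphical model for dependent random variables, \emph{Ann. Statist.} 30 (2002), 1031--1068.

\bibitem{CC} S. Cambie and W. Cames van Batenburg, Fractional list packing for layered graphs, preprint (2024).

\bibitem{Csaba} B. Csaba, Regular spanning subgraphs of bipartite graphs of high minimum degree, \emph{Electron. J. Combin.} 14 (2007), N21.

\bibitem{CDKM} A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} 24 (2015), 754--773.

\bibitem{DHLMPT} L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.

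\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{Gale} D. Gale, A theorem on flows in networks, \emph{Pacific J. Math.} 7 (1957), 1073--1082.

\bibitem{GH} A. Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland (1970), 601--623.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{Jackson} B. W. Jackson, Universal cycles of $k$-subsets and $k$-permutations, \emph{Discrete Math.} 117 (1993), 141--150.

\bibitem{Komlos} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000), 203--218.

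\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LS} R. Lang and N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Stiemke} E. Stiemke, \"Uber positive L\"osungen homogener linearer Gleichungen, \emph{Math. Ann.} 76 (1915), 340--342.

\bibitem{T12} A. Treglown, A note on some embedding problems for oriented graphs, \emph{J. Graph Theory} 69 (2012), 330--336.

\bibitem{T15} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015), 873--928.

\bibitem{WWY} Z. Wang, S. Wei and J. Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831.

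\bibitem{ZWY} J. Zhang, Z. Wang and J. Yan, A generalization of the Hamiltonian cycle in dense digraphs, arXiv:2407.18636.

\end{thebibliography}
\end{document}
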